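# Interleaved Parton Showers with Bounded Matrix-Element Corrections at All Multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract**

Parton showers can be corrected to exact matrix elements with unit event weights only if they reach all of phase space and the correction factors are bounded. In this article we construct an interleaved, transverse-momentum-ordered shower for hadronic jet production, and prove that it meets both conditions at every multiplicity. It reproduces all massless $2\to n$ QCD tree cross sections at full colour, with no merging scale and with one kinematic history per event. The proof rests on a new inequality: the flavour-summed squared matrix element lies between two constant multiples of a simple product of inverse $k_\perp$ scales. The constants depend on the multiplicity, but not on the momenta, the collision energy or the cutoff.

## 1 Introduction

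Event generators build multijet final states by attaching parton showers to a $2\to2$ scattering. The shower kernels come from the soft and collinear limits of QCD, but they are used everywhere. How well they fill the rest of phase space affects jet rates, and also how much activity a tune assigns to multiparton interactions (MPI).

Corke and Sjöstrand [1] studied this for the interleaved showers of PYTHIA 8. They reduced a double counting between initial- and final-state radiation (ISR and FSR) and introduced azimuthal correlations, which made a common tune to minimum-bias and underlying-event data possible. A numerical comparison of the first emission with $2\to3$ matrix elements showed qualitative agreement. They noted that recoils can leave regions unfilled, and named an exact matching of the first emission as a future goal.

That goal has since been reached, e.g. with POWHEG [2], and recoils are now understood well enough to give logarithmically accurate showers for hadron collisions [3,4]. Corrections have been iterated over several emissions in VINCIA [5], and sector showers make the history of an event unique [6]. Regions that an ordered shower misses have been filled by smooth ordering [5], by direct $2\to4$ branchings [7] or by separate event samples [8].

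Reaching a region is not enough, however. The veto algorithm also needs a finite upper bound on the ratio of matrix element to shower. Recent work by the PanScales collaboration shows that this can fail: for one of their strictly ordered showers, no bound exists even for two soft emissions [9]. By allowing some disorder and by grouping flavour channels, they have matched two emissions in $e^+e^-$ annihilation at leading colour [10]. We know of no shower for which a bound has been proved at arbitrary multiplicity.

The missing ingredient is an estimate of the matrix elements that holds uniformly when soft, collinear and high-energy limits overlap. Approximations based on maximally helicity-violating (MHV) amplitudes [11] or on leading colour [12] work well numerically, and exact bounds on the ratio of full to leading colour are known for six-gluon MHV amplitudes [13]. These results do not provide such an estimate.

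Here we derive one. Label the $n$ outgoing partons by decreasing $p_\perp$, let $\Delta R^2=\Delta y^2+\Delta\varphi^2$, and define

$$
W_n=\prod_{i=1}^n\frac{1}{p_{\perp i}^2\,\min\left(1,\ \min_{l<i}\Delta R_{il}^2\right)} . \tag{1}
$$

Let $m_n=\overline{|\mathcal M_{2\to n}|^2}/(g^{2n}\hat s^2)$ be the exact massless tree-level result, with all colours and helicities. Let $\bar m_n$ be its sum over outgoing flavours. Then, for every $n\ge2$ and every pair of incoming partons,

$$
C_n^{-1}\,W_n\ \le\ \bar m_n\ \le\ C_n\,W_n \tag{2}
$$

at all physical momenta for which $W_n$ is finite. The constant $C_n$ depends only on $n$ and the number of quark flavours. With eq. (2), the approximate agreement for one emission in [1] can be replaced by exact tree-level agreement for any number of emissions, with acceptance probabilities that are guaranteed to be bounded.

In Section 2 the shower is constructed. Section 3 contains the proof of eq. (2), and Section 4 applies it to matching. A summary and outlook is given in Section 5. Throughout, $A\lesssim B$ means $A\le CB$ for a constant of the same kind as $C_n$, and $A\asymp B$ means that this holds in both directions.

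## 2 Shower framework

### 2.1 Interleaved evolution and unfilled regions

In interleaved evolution, MPI, ISR and FSR compete in one sequence of decreasing $p_{\perp\rm evol}$. In [1], $p_{\perp\rm evol}^2$ is $(1-z)Q^2$ for ISR and $z(1-z)Q^2$ for FSR. By default the evolution starts at the $\hat p_\perp$ of the $2\to2$ process.

It is instructive to locate a hole in that shower. Consider $\rm ud\to udg$ with all outgoing partons at $y=0$. Let the quarks be at right angles, each with transverse momentum $p$, so that the gluon has $\sqrt2\,p$. There are two kinds of history.

* For ISR, $p_{\perp\rm evol}^2$ is twice the $p_\perp^2$ of the emitted parton, while $\hat p_\perp^2$ is at most a quarter of the squared mass of the other two. An emitted gluon gives $4p^2$ against $p^2/2$. An emitted quark gives $2p^2$ against $(1+\sqrt2)p^2/2$.
* For FSR, the underlying $\rm ud\to ud$ process has only final–initial dipoles, so one quark is untouched and $\hat p_\perp=p$. The branching has $Q^2=(2+2\sqrt2)p^2$, a squared dipole mass $(2+\sqrt2)p^2$ and an energy fraction $z=3\sqrt2/(4+3\sqrt2)$. Thus $p_{\perp\rm evol}^2\approx1.21\,p^2$.

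Every history lies strictly above its starting scale. An open region of hard, central three-jet events is therefore empty after one emission, and no reweighting can fill it.

We avoid this by starting from the inverse of the shower, as in sector showers and forward-branching phase-space generators [6,14]. Write transverse momenta as complex numbers $p_i$. The incoming partons $a$ and $b$ have $x_{a,b}=\sum_i|p_i|e^{\pm y_i}/\sqrt s$. For a flavour assignment $f$, the tree cross section is

$$
d\sigma_n=\frac{(2\pi)^4}{n!}\left(\frac{\alpha_s}{4\pi^2}\right)^n\mathcal L\;m_n(f)\,d\Phi_n ,\qquad
d\Phi_n=\delta^2\Big(\sum_i p_i\Big)\prod_i d^2p_i\,dy_i , \tag{3}
$$

where $\mathcal L=x_af_a(x_a)\,x_bf_b(x_b)$. The parton densities are assumed positive for $x<1$.

### 2.2 Clustering and recoil

Give each parton of an $(n+1)$-parton state a $k_\perp$-type resolution [15],

$$
D_i=|p_i|\min\Big(1,\ \min_{l\ne i}\Delta R_{il}\Big).
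$$

Let $k$ have the smallest value, $D=D_k$, and let $j$ be its nearest neighbour in $\Delta R$. Ties have measure zero and are ignored. Define

$$
c=\frac{p_k}{p_j},\qquad \Delta y=y_k-y_j,\qquad r=\min(1,\Delta R_{kj}),\qquad h=1-r .
$$

Since $|p_k|r<D_j\le|p_j|r$, we have $|c|<1$. We call $r<1$ FSR and $r=1$ ISR, so the two cannot overlap.

The clustering leaves all surviving rapidities unchanged, and has two steps. First, remove $k$, set $p_j'=(1+h|c|)p_j$, and keep $p_l'=p_l$ for the other partons. This leaves an imbalance

$$
\sum_l p_l'=\epsilon\,p_j',\qquad \epsilon=\frac{h|c|-c}{1+h|c|},\qquad|\epsilon|<1 . \tag{4}
$$

Its modulus is $|p_k|\,|h-e^{i\Delta\varphi}|$, and $|h-e^{i\Delta\varphi}|^2\le r^2(2-r)\le1$. At least one parton other than $j$ remains, with $p_\perp\ge D$. Hence $H'=\sum|p_l'|\ge(1+h)|p_k|+D=2|p_k|$, and

$$
\beta\equiv\frac{|\sum p_l'|}{H'}\le\min\left(\frac12,\ \frac{\sqrt2\,D}{H'}\right). \tag{5}
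$$

Second, regard $(|p_l'|,p_l')$ as null vectors in $2+1$ dimensions. Boost them to their rest frame and divide by $\lambda=\sqrt{(1+\beta)/(1-\beta)}\le\sqrt3$. The resulting balanced momenta $\tilde p_l$ obey

$$
p_l'=\tilde p_l\,\frac{(1+\omega|\tilde p_l|/\tilde p_l)^2}{(1-|\omega|)^2},\qquad \lambda=\frac{1+|\omega|}{1-|\omega|}, \tag{6}
$$

where $2\omega/(1+|\omega|^2)$ is the boost velocity and $|\omega|<1$. It follows that

$$
1\le\frac{|p_l'|}{|\tilde p_l|}\le\lambda^2,\qquad
\frac1\lambda\le\frac{\Delta R_{lm}}{\Delta\tilde R_{lm}}\le\lambda . \tag{7}
$$

The recoil is thus global and bounded, and it vanishes when $D/H'\to0$.

Since $h\le e^{-|\Delta y|}$, the first step does not increase $x_a$ or $x_b$. By eq. (7), neither does the second. The clustered state $\tilde\Phi_n$ is therefore physical, and the procedure can be repeated down to two partons.

### 2.3 Branching kinematics

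Conversely, let $\tilde\Phi_n$, $j$, $c$ and $\Delta y$ be given. Put $\tilde H=\sum|\tilde p_l|$ and $u=\omega|\tilde p_j|/\tilde p_j$. Summing eq. (6) gives $\sum p_l'=2\omega\tilde H/(1-|\omega|)^2$, so eq. (4) becomes

$$
G(u)\equiv2u\tilde H-\epsilon|\tilde p_j|(1+u)^2=0 .
$$

Since $|\tilde p_j|\le\tilde H/2$ and $|\epsilon|<1$, there is exactly one root with $|u|<1$:

$$
u=\frac{1-\nu}{1+\nu},\qquad \nu=\sqrt{1-2\epsilon|\tilde p_j|/\tilde H},\qquad{\rm Re}\,\nu>0 . \tag{8}
$$

This fixes all momenta. Let $\Theta=1$ if the new state has $x_{a,b}<1$ and its clustering selects the same $k$ and $j$, and $\Theta=0$ otherwise. Branchings with $\Theta=1$ are then in one-to-one correspondence with $(n+1)$-parton states.

For the Jacobian, first note that $d^2p_j\,d^2p_k=(1+h|c|)^{-2}|p_j|^2\,d^2p_j'\,d^2c$. Next, separate the total $(2+1)$-momentum of the $p_l'$ into mass and velocity, as in RAMBO [16]. Boost invariance of $d^2p/|p|$ gives

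$$
\prod_l\frac{d^2p_l'}{|p_l'|}=\lambda^n\tilde H^2\,\frac{4\,d^2\omega}{(1-|\omega|^2)^2}\;\delta^2\Big(\sum\tilde p_l\Big)\prod_l\frac{d^2\tilde p_l}{|\tilde p_l|}.
$$

The delta function in $d\Phi_{n+1}$ removes the $\omega$ integral and leaves a factor $(1-|\omega|)^4/|G'(u)|^2$, where $G'(u)=2\tilde H\nu$. Altogether,

$$
d\Phi_{n+1}=d\tilde\Phi_n\;JD^2\,\frac{d^2c\,d\Delta y}{|c|^2r^2},\qquad
J=\frac{\lambda^{n-2}}{|\nu|^2(1+h|c|)^2}\prod_l\frac{|p_l'|}{|\tilde p_l|}. \tag{9}
$$

As $1/\lambda\le|\nu|\le\lambda$, we have $1/12\le J\le3^{3n/2}$ whenever $\Theta=1$.

### 2.4 Branching probabilities

A flavour assignment $f$ often has a natural parent $\pi(f)$. If $k$ is a gluon, it is deleted. Otherwise its flavour is combined with that of $j$ for FSR, or with that of the incoming parton on the side given by the sign of $\Delta y$ for ISR, provided a QCD vertex allows this.

The natural parent may be absent, or may have a very small matrix element. We therefore let it generate only

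$$
m^{\rm nat}(f)=\min\left[m_{n+1}(f),\ B_n\,m_n(\pi(f))/D^2\right],
$$

with $m^{\rm nat}=0$ if there is no such parent. The remainder is shared among all states with the same incoming flavours, in proportion to their matrix elements. This resembles POWHEG remnants [17] and the grouping in [10]. The weight for $\tilde f\to f$ is

$$
R(f,\tilde f)=JD^2\left[\delta_{\tilde f,\pi(f)}\frac{m^{\rm nat}(f)}{m_n(\tilde f)}
+\delta^{\rm in}_{f\tilde f}\,\frac{m_{n+1}(f)-m^{\rm nat}(f)}{\bar m_n}\right]. \tag{10}
$$

Here $\delta^{\rm in}$ requires equal incoming flavours, and $m_n$ and $\bar m_n$ are evaluated at $\tilde\Phi_n$. States with $m_n(\tilde f)=0$ are never produced.

The results below hold for any constant $B_n$. By the standard factorisation formulae, $D^2m_{n+1}(f)/m_n(\pi(f))$ is bounded in the single soft and collinear limits. We choose $B_n$ above that bound, so that the usual flavour evolution is recovered there.

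With $\kappa=|c|\,r\,|\tilde p_j|$ as the transverse momentum of the branching, the emission rate is

$$
d\mathcal P=\sum_{j,f}\frac{\alpha_s}{4\pi^2}\,\frac{\mathcal L}{\tilde{\mathcal L}}\;R(f,\tilde f)\,\Theta\;\frac{d\kappa}{\kappa}\,\frac{d\Delta y\,d\Delta\varphi}{\min(1,\Delta R^2)},\qquad\kappa>\kappa_{\min}. \tag{11}
$$

The coupling and parton densities are evaluated at $\kappa$. The rate is exponentiated, together with the MPI one, in the variable

$$
\frac1{p_{\perp\rm evol}^2}=\frac1{p_{\perp\rm prev}^2}+\frac1{\kappa^2}. \tag{12}
$$

Here $p_{\perp\rm prev}$ is the evolution scale of the previous branching in the same system, initially $\hat p_\perp$. Every $\kappa$ corresponds to a scale below $p_{\perp\rm prev}$, so the ordering removes no phase space.

In terms of $\kappa$, eq. (12) permits some disorder, as in [5,9], but only a bounded amount. By eq. (7), $D/3\le\kappa\le2D$, and $D$ is at most $3\sqrt3$ times the smallest resolution in $\tilde\Phi_n$. Hence $p_{\perp\rm evol}\asymp\kappa\asymp D$.

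## 3 Comparison to $n$-jet matrix elements

We now prove eq. (2). The upper bound follows from an induction over off-shell currents, and the lower one from a single helicity amplitude.

### 3.1 Light-cone variables and spanning trees

Let $p^\pm=p^0\pm p^3$, and set $g=1$ and $p_a^+=1$, so that $p_b^-=\hat s$. As in light-front calculations [18], define

$$
z_i=p_i^+,\qquad v_i=p_i/z_i=e^{-y_i+i\varphi_i}.
$$

Sums over the outgoing partons give $\sum z_i=1$, $\sum z_iv_i=0$ and $\sum z_i|v_i|^2=\hat s$. Parton $a$ has $z_a=1$ and $v_a=0$.

For $X\subseteq\{a,1,\dots,n\}$, let $\tau_X$ be the smallest product of edge lengths among trees spanning the points $v_i$, $i\in X$. Put

$$
w_X=\frac{1}{\tau_X\prod_{i\in X}z_i}.
$$

If $X$ and $Y$ are disjoint and contain points a distance $\ell$ apart, joining their trees gives

$$
w_Xw_Y\le\ell\,w_{X\cup Y}. \tag{13}
$$

If $\ell_k$ is the distance from $v_k$ to the nearest other point of $X$, then

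$$
w_X\asymp\frac{w_{X\setminus k}}{z_k\ell_k}. \tag{14}
$$

One direction is eq. (13). For the other, take an optimal tree for $X$, delete its shortest edge at $k$, and move the other edges at $k$ to the far end of that edge. The deleted edge has length at least $\ell_k$, and each moved edge at most doubles.

Furthermore, $|v_i-v_k|=|v_k|\,|e^\zeta-1|$ with $|\zeta|=\Delta R_{ik}$ and $|{\rm Im}\,\zeta|\le\pi$. In this strip, $\min(1,|e^\zeta-1|)\asymp\min(1,|\zeta|)$. When $a\in X$, therefore, $z_k\ell_k\asymp p_{\perp k}\min(1,\min_i\Delta R_{ik})$. Iterating eq. (14) gives

$$
w_{\{a,1,\dots,n\}}^2\asymp W_n . \tag{15}
$$

The same argument shows that relabelling the partons in eq. (1) changes $W_n$ only by a bounded factor.

### 3.2 Off-shell currents

Berends–Giele currents [19] are the coefficients of a solution of the classical field equations that is multilinear in the external wave functions [20]. There is one current for each nonempty proper subset $X$ of $\{a,1,\dots,n\}$. The amplitude is the source term of the full set, contracted with the wave function of $b$. It does not depend on the gauge.

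We call $X$ timelike if $a\notin X$, with momentum $K=\sum_Xp_i$. Otherwise it is spacelike, with $K=p_a-\sum_{X\setminus a}p_i$. Write

$$
z_X=K^+,\qquad q_X=K_\perp,\qquad e_X=|K^-|=\sum_{i\in X}z_i|v_i|^2,
$$

and define

$$
\begin{aligned}
&\text{timelike:}&&E_X=e_X,&&N_X=z_Xw_X,\\
&\text{spacelike:}&&E_X=e_X+|q_X|^2/z_X,&&N_X=w_X/z_X .
\end{aligned}
$$

With $\rho_X=\sqrt{E_X/z_X}$, both cases have $|q_X|\le z_X\rho_X$ and $|K^-|\le z_X\rho_X^2$. A timelike set contains a point with $|v_i|\le\rho_X$. A spacelike set has $K^2=-z_XE_X$. We drop the index $X$ for the set being studied.

Since $z>0$ for all proper subsets, we may use the gauge $A^+=0$. The gluon equation is $K^2A^\mu-K^\mu K\cdot A=\Gamma^\mu$. Up to signs and conjugation, the Weyl equations are $z\psi_--q\psi_+=\eta_1$ and $K^-\psi_+-\bar q\psi_-=\eta_2$. They give

$$
\begin{aligned}
A_\perp&=\frac{\Gamma_\perp-q\,\Gamma^+/z}{K^2},&\qquad A^-&=\frac{2q\cdot A_\perp}{z}-\frac{2\Gamma^+}{z^2},\\
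\psi_+&=\frac{z\eta_2+\bar q\eta_1}{K^2},&\psi_-&=\frac{\eta_1+q\psi_+}{z}.
\end{aligned} \tag{16}
$$

We shall show, by induction on the size of $X$, that

$$
|A_\perp|\lesssim N,\qquad|A^-|\lesssim\rho N,\qquad|\psi_+|\lesssim\sqrt z\,N,\qquad|\psi_-|\lesssim\sqrt z\,\rho N, \tag{17}
$$

and, for spacelike $X$, that

$$
|\Gamma^+|\lesssim\sqrt{zE}\;w . \tag{18}
$$

For a single parton there is no source, $N=1$, and eq. (17) describes the usual light-cone wave functions.

The sources are sums over partitions of $X$ into two or three inputs. Colour factors and the number of terms are bounded, so only the Lorentz structures matter:

* Three-gluon terms have the forms $K_i^\mu(A_1\cdot A_2)$ and $A_1^\mu(K_i\cdot A_2)$, and four-gluon terms the form $A_1^\mu(A_2\cdot A_3)$. A product of two $A$'s involves only transverse components.
* The $+$, $\perp$ and $-$ components of a quark current have the forms $\psi_+\psi_+$, $\psi_+\psi_-$ and $\psi_-\psi_-$.
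* $\eta_1$ contains $A_\perp\psi_+$, while $\eta_2$ contains $A^-\psi_+$ and $A_\perp\psi_-$.

Let $z_*$ and $\rho_*$ be the largest values among the inputs. Inserting eq. (17), the moduli in each term obey

$$
\begin{aligned}
&\text{two inputs:}&(\Gamma^+,\Gamma_\perp,\Gamma^-)&\lesssim z_*\,(1,\rho_*,\rho_*^2)\,N_1N_2,\\
&&(\eta_1,\eta_2)&\lesssim\sqrt{z_*}\,(1,\rho_*)\,N_1N_2,\\
&\text{three inputs:}&(\Gamma^+,\Gamma_\perp,\Gamma^-)&\lesssim(0,1,\rho_*)\,N_1N_2N_3 .
\end{aligned} \tag{19}
$$

### 3.3 Final-state currents

A common shift $v_i\to v_i+v_0$ is a Lorentz transformation that preserves the gauge, the $z_i$ and $w$. For timelike sets we prove eq. (17) in all such frames. It suffices to treat the frame with $q=0$. Shifting away from it leaves $A_\perp$ and $\psi_+$ unchanged, adds $2v_0\cdot A_\perp$ to $A^-$ and $v_0\psi_+$ to $\psi_-$, and adds $|v_0|^2$ to $\rho^2$.

In this frame $K^2=zE$. For two inputs, eq. (13) gives $N_1N_2\le2z_1z_2\rho_*w$. Since $E=z_1\rho_1^2+z_2\rho_2^2$,

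$$
z_1z_2\rho_*^2\le zE,\qquad z_1z_2\rho_*\le z^2\rho .
$$

Thus $\rho_*N_1N_2\lesssim EN$ and $N_1N_2\lesssim z\rho N$. Inserted in eqs. (19) and (16), these give all four bounds in eq. (17).

For three inputs, let $\rho_1$ be the smallest, and join the other two sets to the first. Since $z_i\rho_i\le\sqrt{zE}$,

$$
N_1N_2N_3\le4z_1(z_2\rho_2)(z_3\rho_3)\,w\le4zE\,N .
$$

Such a term contributes only to $A_\perp$, and has the required size.

### 3.4 Initial-state currents

For spacelike $X$, each term has one spacelike input $Y$ and one or two timelike inputs $U$, $V$. Then $z_Y=z+z_{X\setminus Y}$, so $z_*=z_Y$. The Cauchy–Schwarz inequality gives $|q_Y|^2/z_Y\le|q|^2/z+e_{X\setminus Y}$, and therefore

$$
\bar E\equiv\max(e,E_Y)\le E .
$$

As $Y$ contains the origin, eq. (13) gives

$$
N_YN_U\le\frac{z_U\rho_U}{z_Y}\,w,\qquad N_YN_UN_V\le\frac{z_U\rho_U\,z_V\rho_V}{z_Y}\,w
$$

for two and three inputs, respectively. For two inputs we also have $z_U\rho_*^2\le\bar E$. Eq. (19) now becomes

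$$
\begin{aligned}
&\text{two inputs:}&(\Gamma^+,\Gamma_\perp,\Gamma^-)&\lesssim\big(\sqrt{z_Ue},\ \bar E,\ \bar E^{3/2}/\sqrt{z_U}\big)\,w,\\
&&(\eta_1,\eta_2)&\lesssim\big(\bar E^{1/2},\ \bar E/\sqrt{z_Y}\big)\,w,\\
&\text{three inputs:}&(\Gamma^+,\Gamma_\perp,\Gamma^-)&\lesssim\big(0,\ \bar E,\ \bar E^{3/2}/\sqrt{z_Y}\big)\,w .
\end{aligned} \tag{20}
$$

Use $|K^2|=zE$, $|q|\le\sqrt{zE}$ and $z_Y\ge z$ in eq. (16). The quark bounds in eq. (17) then follow from eq. (20). The gluon bounds follow from eqs. (20) and (18). It remains to prove eq. (18).

### 3.5 Gluon exchange and colour conservation

Individual terms can violate eq. (18). This happens for a $t$-channel gluon of low virtuality, when the partons on one side of it nearly balance in transverse momentum. The large terms must then cancel. To exhibit the cancellation, we separate fast colour charges from slow fields, an idea familiar from small-$x$ physics [21]. The dividing line is

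$$
\Lambda=\frac{zE}{e}=z+\frac{|q|^2}{e},\qquad\text{so that}\quad z\le\Lambda,\quad|q|^2\le\Lambda e .
$$

Let $S$ be the set of outgoing partons in $X$ with $z_i\le\Lambda$. Call a source term slow if all its timelike inputs lie in $S$, and fast otherwise. For each $X'=X\setminus U$ with $U\subseteq S$, let $F^\mu_{X'}$ and $\chi_{X'}$ be the sums of the fast terms in $\Gamma^\mu_{X'}$ and $\eta_{X'}$.

In a fast term $z_Y>\Lambda$. If the term has only one timelike input, that input also has plus momentum above $\Lambda$. Moreover, $|q_Y|\le|q|+\sqrt{z_Ye}\le2\sqrt{z_Ye}$, so $E_Y\le5e$. Eq. (20), applied to $X'$, gives

$$
(F_\perp,\,F^-,\,\chi_1,\,\chi_2)_{X'}\lesssim\left(e,\ \frac{e^{3/2}}{\sqrt\Lambda},\ \sqrt e,\ \frac e{\sqrt\Lambda}\right)w_{X'} . \tag{21}
$$

Every subset of $S$ has plus momentum at most $n\Lambda$. Each slow term of $\Gamma^+_{X'}$ is therefore $\lesssim\sqrt{\Lambda e}\,w_{X'}$. In addition,

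$$
z_{X'}E_{X'}\le(z+z_U)\,e+\big(|q|+\sqrt{z_Ue}\big)^2\lesssim\Lambda e .
$$

For $U\ne\emptyset$, eq. (18) holds for $X'$ by induction. Subtracting the slow terms leaves

$$
|F^+_{X\setminus U}|\lesssim\sqrt{\Lambda e}\;w_{X\setminus U},\qquad U\ne\emptyset . \tag{22}
$$

Now truncate the classical solution, keeping only the currents of the sets $U$ and $X\setminus U$ with $U\subseteq S$. The truncated field still solves the field equations in each mode $U$. In the mode $X\setminus U$ it generates exactly the slow terms, so the residuals of the equations are $F_{X\setminus U}$ and $\chi_{X\setminus U}$.

Gauge invariance implies a Noether identity, valid for arbitrary fields. It equates the covariant divergence of the gluon residual to bilinears of the quark fields with their residuals. Suppressing colour matrices and signs, its mode $X$ reads

$$
K\cdot F_X=\sum_{\emptyset\ne U\subseteq S}\left(A_U\cdot F_{X\setminus U}+\psi_{+,U}\,\chi_{2,X\setminus U}+\psi_{-,U}\,\chi_{1,X\setminus U}\right), \tag{23}
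$$

where both quark and antiquark terms are understood.

By eq. (13), $N_Uw_{X\setminus U}\le z_U\rho_Uw$. With eqs. (17), (21) and (22), each term on the right is at most a constant times

$$
z_U\rho_U\left(\rho_U\sqrt{\Lambda e}+e+e\sqrt{z_U/\Lambda}+\rho_U\sqrt{z_Ue}\right)w\ \lesssim\ e\sqrt{\Lambda e}\;w,
$$

since $z_U\rho_U^2\le e$ and $z_U\le n\Lambda$. On the left,

$$
K\cdot F_X=\tfrac12zF^-_X-\tfrac12eF^+_X-q\cdot F_{\perp X}.
$$

The first and last terms are also $\lesssim e\sqrt{\Lambda e}\,w$, by eq. (21). Hence $|F_X^+|\lesssim\sqrt{\Lambda e}\,w$. Adding the slow terms and using $\Lambda e=zE$ proves eq. (18), and closes the induction.

Finally, take $X$ to be the full set. Then $z=q=0$ and $e=\hat s$, and Cauchy–Schwarz gives $E_Y\le\hat s$. Eq. (20) thus holds with $\bar E=\hat s$. If $b$ is a gluon, its polarisation can be taken purely transverse, and the amplitude is a component of $\Gamma_\perp$. If $b$ is a quark or antiquark, the amplitude is $\sqrt{\hat s}\,\eta_1$. In both cases $|\mathcal M|\lesssim\hat s\,w$. By eq. (15), this is the upper bound in eq. (2).

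### 3.6 The lower bound

Relabel the outgoing pair of largest invariant mass as 1 and 2, with $|v_1|\le|v_2|$. Then

$$
\hat s\lesssim s_{12}=z_1z_2|v_1-v_2|^2\le4z_1z_2|v_2|^2 .
$$

Since $z_1\le1$ and $z_2|v_2|^2\le\hat s$, this implies

$$
z_1\gtrsim1,\qquad z_2|v_2|^2\gtrsim\hat s,\qquad\Delta R_{12}\ge r_0, \tag{24}
$$

where $0<r_0\le1$ depends only on $n$.

If $a$ is a quark or antiquark, give its flavour to parton 1, and likewise for $b$ and 2. If only one incoming parton is a quark or antiquark, reflection symmetry lets us call it $a$. Take all other outgoing partons to be gluons of positive helicity, and choose an MHV amplitude.

The closed forms for MHV amplitudes with up to two quark lines [22] can be stated as an insertion rule, which is the current-algebra form of [23]. Up to a constant and a phase, adding a gluon $k$ of colour $\alpha$ multiplies the colour tensor $\mathcal M$ by

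$$
\sum_{i\ne b}T_i^\alpha\,\frac{\langle ib\rangle}{\langle ik\rangle\langle kb\rangle}=\frac1{z_k}\sum_{i\ne b}\frac{T_i^\alpha}{v_k-v_i}. \tag{25}
$$

This is an algebraic identity between the closed forms. It holds for any order of insertion, and does not require momentum conservation at intermediate steps. For zero, one and two quark lines, the starting expressions are

$$
\delta^{\alpha_a\alpha_b}\langle ab\rangle^2,\qquad
T^{\alpha_b}\frac{\langle ab\rangle^2}{\langle a1\rangle},\qquad
T^\alpha\!\otimes T^\alpha\,\frac{\langle ab\rangle^2}{\langle a1\rangle\langle b2\rangle}. \tag{26}
$$

For identical incoming quarks, or identical antiquarks, we reverse the helicity of the second line, which replaces $\langle ab\rangle$ by $\langle a2\rangle$. With these choices, helicity conservation excludes annihilation and exchange graphs. By eq. (24), each expression in eq. (26) is $\gtrsim\hat s/\prod p_{\perp i}$, with the product over the outgoing partons that it contains.

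Let $X$ consist of $a$, the outgoing quarks and antiquarks, and any subset of the gluons. We show by induction that the colour norm obeys

$$
\|\mathcal M_X\|\gtrsim\hat s\,w_X . \tag{27}
$$

Suppose first that all outgoing partons in $X$ are separated by $\Delta R\ge r_0$, so that $w_X\asymp1/\prod p_{\perp i}$. Give each outgoing gluon a colour along $H_1={\rm diag}(1,0,-1)$ or $H_2={\rm diag}(0,1,-1)$, in the basis red, green, blue. These gluons are mutually neutral, so eq. (25) reduces to multiplication by numbers. Up to charge conjugation there are two cases.

* For $\rm gg$, $\rm qg$ and $\rm q\bar q'$, take $a$ charged under $H_1$, with $b$ carrying the compensating charge. Take any outgoing quark green and any outgoing antiquark antigreen. Each $H_1$ gluon then gives a constant times $1/p_{\perp k}$.
* For $\rm qq'$, take $a$ and 2 red, and $b$ and 1 green. An $H_1$ gluon gives $|v_2|/(p_{\perp k}|v_k-v_2|)$, which is at least $1/(2p_{\perp k})$ if $|v_k|\le|v_2|$. Otherwise use $H_2$, which gives $1/(z_k|v_k-v_1|)\ge1/(2p_{\perp k})$.

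The colour factor in eq. (26) is nonzero in each case, so this one component proves eq. (27).

Suppose instead that the closest pair has $\Delta R<r_0$. It is not the pair $(1,2)$, so it contains a gluon $k$. Call the other member $j$. All other points of $X$, including $a$, are at distances $\gtrsim|v_k-v_j|$ from both $v_k$ and $v_j$. The ratios $t_i=(v_k-v_j)/(v_k-v_i)$ therefore satisfy

$$
t_j=1,\qquad|t_i|\lesssim1,\qquad|1-t_i|\gtrsim1\quad(i\ne j).
$$

We must exclude a cancellation between colour charges in eq. (25). Define the bounded operators $Q_m^\alpha=\sum_{i\in X\setminus k}t_i^mT_i^\alpha$. They obey

$$
[Q_1^\alpha,Q_m^\beta]=if^{\alpha\beta\gamma}Q_{m+1}^\gamma .
$$

Contraction with $f^{\alpha\beta\gamma}$ expresses $Q_{m+1}$ through these commutators. By induction on $m$, $\|Q_m\mathcal M\|\lesssim\|Q_1\mathcal M\|$ for $m\le n$ and any colour tensor $\mathcal M$. The polynomial

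$$
P(t)=t\prod_{i\ne j}\frac{t-t_i}{1-t_i}
$$

has bounded coefficients and no constant term, and $\sum_iP(t_i)T_i^\alpha=T_j^\alpha$. Thus $T_j$ is a bounded linear combination of the $Q_m$, and

$$
\sqrt{C_F}\,\|\mathcal M\|\le\|T_j\mathcal M\|\lesssim\|Q_1\mathcal M\| .
$$

Eq. (25) now gives $\|\mathcal M_X\|\gtrsim\|\mathcal M_{X\setminus k}\|/(z_k|v_k-v_j|)$. Eq. (27) follows from the induction hypothesis and eq. (14).

For the full set, $\|\mathcal M\|^2/\hat s^2$ is one of the nonnegative terms in $\bar m_n$, up to the averaging factor. This completes the proof of eq. (2).

## 4 Matching at all multiplicities

### 4.1 The corrected shower

For every $n\ge2$, the shower of Section 2 has the following three properties.

1. Apart from a set of measure zero, every $n$-parton configuration is reached from a $2\to2$ one by exactly one ordered kinematic history. The only restriction is that the scales in that history lie above the chosen cutoffs.
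2. The weights $R$ are nonnegative. There is a finite $\Omega_n$, independent of momenta, collision energy and cutoffs, such that wherever $\Theta=1$,
$$
\sum_fR(f,\tilde f)\le\Omega_n,\qquad
\frac{\sum_{f,\tilde f}m_n(\tilde f)R(f,\tilde f)}{\sum_{\tilde f}m_n(\tilde f)}\ge\frac1{\Omega_n}. \tag{28}
$$
3. At lowest order in $\alpha_s$, the $n$-parton distribution of a showered $2\to2$ system equals eq. (3), point by point and in every flavour channel.

The first property follows from the bijection of Section 2.3 and from eq. (12).

For the second, label $k$ last in eq. (1), as Section 3.1 allows. By eq. (7), and since $|p_j'|/|p_j|$ lies between 1 and 2, the clustering changes each remaining factor by a bounded amount. Hence $D^2W_{n+1}\asymp W_n(\tilde\Phi_n)$, and eq. (2) gives

$$
D^2\,\bar m_{n+1}\asymp\bar m_n(\tilde\Phi_n). \tag{29}
$$

The first term of eq. (10) is at most $JB_n$. The second, summed over $f$, is at most $JD^2\bar m_{n+1}/\bar m_n\lesssim J$. Since $J$ is bounded and there are finitely many $f$, the upper bound in eq. (28) follows. Eq. (10) also gives

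$$
\sum_{\tilde f}m_n(\tilde f)\,R(f,\tilde f)=JD^2\,m_{n+1}(f). \tag{30}
$$

Summing over $f$, and using eq. (29) with $J\ge1/12$, gives the lower bound.

For the third property, Sudakov factors and scale differences can be dropped at lowest order. Multiply eq. (3) by eq. (11) and sum over $\tilde f$ with eq. (30). The old luminosity cancels. Since $d^2c/|c|^2=d\Delta\varphi\,d\kappa/\kappa$, eq. (9) turns the measure into $d\Phi_{n+1}$. The $n+1$ possible labels of the new parton turn $1/n!$ into $1/(n+1)!$. The result is $d\sigma_{n+1}$, so the statement follows by induction from $n=2$.

The shower can consequently be generated with the ordinary veto algorithm. Trials are drawn from eq. (11) with $\sum_fR\,\Theta$ replaced by $\Omega_n$. The flavour assignment $f$ is then accepted with probability $R\,\Theta/\Omega_n$. The ratio of parton densities is overestimated and corrected separately, as in any backwards evolution. All events have unit weight. By eq. (28), the flavour-averaged matrix-element acceptance inside the sector never falls below $\Omega_n^{-2}$.

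### 4.2 Other showers and approximations

Since eq. (2) is two-sided, it also provides a test for other algorithms. Let $\bar m_n^{\rm PS}$ be the flavour-summed tree-level density of any shower for these processes. The correction factor $\bar m_n/\bar m_n^{\rm PS}$ is bounded if and only if $\bar m_n^{\rm PS}\gtrsim W_n$. This condition can be checked without evaluating an amplitude.

The lower bound used only MHV amplitudes. Flavour-summed approximations that multiply the MHV contribution by a constant, like that of Kunszt and Stirling [11], are therefore within a bounded factor of the exact result everywhere.

The same holds for the helicity-summed leading-colour approximation to all-gluon scattering. The full amplitude is a finite linear combination of colour-ordered ones, so the leading-colour sum is $\gtrsim\hat s^2W_n$. Each ordered amplitude is a colour component of the ${\rm SU}(n+2)$ amplitude, to which Sections 3.2–3.5 apply unchanged. The sum is thus also $\lesssim\hat s^2W_n$.

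## 5 Summary and outlook

In this article we have shown that flavour-summed QCD tree matrix elements are determined, up to constants at each multiplicity, by a product of $k_\perp$ scales. The estimate holds at full colour and throughout the physical phase space, including arbitrarily large rapidity separations.

Combined with a recoil map whose inverse and Jacobian are known in closed form, it gives an interleaved shower with no unfilled regions and no overlap between ISR and FSR. Any number of emissions can be corrected to the exact tree-level result with bounded acceptance probabilities.

There are several limitations. The constants $C_n$ and $\Omega_n$ can in principle be extracted from the proof, but we have not evaluated or optimised them. The bounds so obtained would grow rapidly with $n$, and say little about practical speed. The results concern massless partons in pure QCD processes. Virtual corrections enter only through unitarity, and we make no claim about logarithmic accuracy. A handover to an uncorrected shower at finite $n$ would have to respect the conditions discussed in [10].

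Finally, the algorithm has not been implemented, so the tunes of [1] are not updated here. That would require a colour assignment for hadronisation and a new fit of the MPI parameters. In such a fit, those parameters would no longer have to compensate for tree-level errors in the corrected emissions.

## References

[1] R. Corke and T. Sjöstrand, JHEP 03 (2011) 032, arXiv:1011.1759.

[2] S. Alioli, K. Hamilton, P. Nason, C. Oleari and E. Re, arXiv:1012.3380.

[3] M. van Beekveld et al., arXiv:2205.02237.

[4] C. T. Preuss, arXiv:2612.37205.

[5] W. T. Giele, D. A. Kosower and P. Z. Skands, arXiv:1102.2126; N. Fischer, S. Prestel, M. Ritzmann and P. Skands, arXiv:1605.06142.

[6] J. J. López-Villarejo and P. Skands, arXiv:1109.3608; H. Brooks, C. T. Preuss and P. Skands, arXiv:2003.00702.

[7] H. T. Li and P. Skands, arXiv:1611.00013.

[8] N. Fischer and S. Prestel, arXiv:1706.06218.

[9] M. van Beekveld, S. Ferrario Ravasio, K. Hamilton, A. Karlberg, G. P. Salam, L. Scyboz and G. Soyez, arXiv:2611.38143.

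[10] M. van Beekveld, K. Hamilton, G. P. Salam, N. Schalch, G. Soyez and S. Zanoli, arXiv:2610.37749.

[11] Z. Kunszt and W. J. Stirling, Phys. Rev. D 37 (1988) 2439; C. J. Maxwell, Phys. Lett. B 192 (1987) 190.

[12] R. Frederix and T. Vitos, arXiv:2601.19483.

[13] S. Ganguly, arXiv:2612.11942.

[14] W. T. Giele, G. C. Stavenga and J. Winter, arXiv:1106.5045; T. M. Figy and W. T. Giele, arXiv:1806.09678.

[15] S. Catani, Yu. L. Dokshitzer, M. H. Seymour and B. R. Webber, Nucl. Phys. B 406 (1993) 187.

[16] R. Kleiss, W. J. Stirling and S. D. Ellis, Comput. Phys. Commun. 40 (1986) 359.

[17] S. Alioli, P. Nason, C. Oleari and E. Re, arXiv:1002.2581.

[18] L. Motyka and A. M. Staśto, arXiv:0901.4949.

[19] F. A. Berends and W. T. Giele, Nucl. Phys. B 306 (1988) 759.

[20] A. A. Rosly and K. G. Selivanov, Phys. Lett. B 399 (1997) 135; R. Lipinski Jusinskas, arXiv:2607.06661.

[21] J. Jalilian-Marian, A. Kovner, A. Leonidov and H. Weigert, Nucl. Phys. B 504 (1997) 415.

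[22] S. J. Parke and T. R. Taylor, Phys. Rev. Lett. 56 (1986) 2459; M. L. Mangano and S. J. Parke, Phys. Rept. 200 (1991) 301.

[23] V. P. Nair, Phys. Lett. B 214 (1988) 215.
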